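\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\sd}{\mathsf d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fl}{flat}

\begin{document}
\title{Optimal Regularity of Hele-Shaw Flow with Source and Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
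We consider Hele-Shaw flow with a Lipschitz drift and a bounded non-negative source. If the free boundary stays close to Lipschitz graphs with constant below $1/\sqrt{d-1}$, we prove that it is $C^1$ in space-time, that its spatial normal is log-Lipschitz, and that the pressure is non-degenerate. The threshold and the modulus are both optimal. Data that are smooth in space give a free boundary that is smooth in space. With no flatness assumption, we prove that the hitting time is Lipschitz and that Caffarelli's dichotomy holds wherever the fluid has newly arrived.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$, let $b=b(x,t)$ be a continuous vector field that is Lipschitz in $x$, and let $f=f(x,t)\ge0$ be a bounded Borel function. We study non-negative solutions of
\begin{equation}\label{HS}
\left\{\begin{aligned}-\Delta u&=f&&\text{in }\{u>0\},\\ u_t&=|\nabla u|^2+b\cdot\nabla u&&\text{on }\partial\{u>0\}.\end{aligned}\right.
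\end{equation}
If $\nu$ is the outer spatial normal, the second equation prescribes the normal velocity
\begin{equation}\label{vel}
V=|\nabla u|-b\cdot\nu .
\end{equation}
In terms of the density $\rho$ of the fluid, the problem reads
\begin{equation}\label{weak}
\D\rho=\Delta u+f\rho,\qquad 0\le\rho\le1,\qquad u(1-\rho)=0,\qquad\text{where }\D:=\partial_t-b\cdot\nabla .
\end{equation}
It arises in models of tumor growth and of congested transport \cite{MPQ,KPW}.

For $b=f=0$, regularization of flat or Lipschitz free boundaries is proved in \cite{CJK,CG}, while sharp corners can persist \cite{KLV}. For $b=0$, the time integral of $u$ solves an obstacle problem \cite{EJ,MPQ,CJaK}. By this route and by comparison arguments, Collins, Kim and Munoz \cite{CKM} recently proved that the hitting time is Lipschitz and analyzed the singularities. Their Lipschitz estimate requires a positive, spatially Lipschitz source, a one-sided bound on its time derivative, and an interior ball condition on the initial set.

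Much less is known with a drift. Kim and Zhang \cite[Theorem A]{KZ} showed that the free boundary is Lipschitz if $f$ is H\"older continuous and $u$ satisfies a strengthened $\e$-monotonicity in a cone close to a half-space. They obtained non-degeneracy when, in addition, $f$ is Lipschitz and $\D u\ge-Cu$ \cite[Theorem B]{KZ}, and they suggested that $C^{1,\gamma}$ regularity should hold for smooth data. The best result we know is due to Zhang \cite[Theorem 1.1]{Z}. It gives a $C^1$ free boundary whose normal has modulus $1/|\log r|$. It assumes monotonicity in a wide cone, non-degeneracy, and a bound on $u_t$ at an interior point.

Our results can be summarized as follows.

\medskip
\noindent{\bf Main theorem:} {\it A free boundary that is close to Lipschitz graphs with constant below $1/\sqrt{d-1}$ is a classical, non-degenerate free boundary, and its normal has modulus $r|\log r|$. Neither the constant nor the modulus can be improved. Without flatness, a point newly reached by the fluid is either regular in this sense, or is a point of full density lying in a $C^1$ hypersurface.}
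\medskip

\noindent$\circ$ {\it Regularization mechanism and ingredients.} We do not iterate cones of monotonicity. Instead we integrate $u$ along the streamlines of $-b$. In Lagrangian coordinates the Laplacian becomes an operator whose coefficients are merely bounded in space, but they are Lipschitz in time and can be normalized to the identity at the present time. Hence, in any ball, the integral solves the classical obstacle problem up to an error proportional to the time for which that ball has contained fluid. A small error forces the pressure to grow almost linearly, which shortens this time and so reduces the error. After two rounds the relative error in $B_r$ is $O(r)$, and this is what the log-Lipschitz estimate requires.

Baiocchi transforms with a memory term appear in \cite{St}. Continuity of the hitting time was used to control the obstacle problem, for $b=0$, in \cite{CJaK}. Our comparison of the pressure with the gradient of an obstacle solution adapts ideas from \cite{C98,DS}. The linearization in Section \ref{S5} is in the spirit of \cite{SY}, and the singular points are treated with the formulas of Weiss and Monneau \cite{W,Mo}.

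\subsection{Statement of results and outline of the paper}
Throughout, $\Lambda\ge1$ is an upper bound for $|b|$, $f$, $u$ and the spatial Lipschitz constant of $b$. We write $x=(x',x_d)$, $\Q_r:=B_r\times(-r,r)$, $\Omega_u:=\{u>0\}$ and $\Gamma_u:=\partial\Omega_u$. The time slices of a space-time set $E$ are denoted by $E(t)$. Solutions are defined in Section \ref{S2}.

\begin{thm}\label{A}
Let $0\le\ell<1/\sqrt{d-1}$ and $m>0$. There are $\e_0,c,C>0$, depending only on $d,\Lambda,\ell,m$, with the following property. Let $u$ be a viscosity solution of \eqref{HS} in $\Q_2$ and let $0\le\e\le\e_0$. Suppose that for each $t\in(-2,2)$ we have $u(-e_d,t)\ge m$ and there is an $\ell$-Lipschitz function $\phi_t$ with
\begin{equation}\label{flat}
B_2\cap\{x_d<\phi_t(x')-\e\}\subset\Omega_u(t)\subset\{x_d<\phi_t(x')+\e\}.
\end{equation}
Then:
\begin{enumerate}
\item[(i)] $\Gamma_u\cap\Q_1$ is a $C^1$ graph $x_d=g(x',t)$ on which \eqref{vel} holds classically. Moreover $|\nabla g|\le\ell+C\e^{1/4}$, and
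\begin{equation}\label{log}
|\nu(x,t)-\nu(y,t)|\le C|x-y|\log\frac4{|x-y|}\qquad\text{for }x,y\in\Gamma_u(t)\cap B_1,\ |t|<1.
\end{equation}
\item[(ii)] For every $\alpha<1$, $u(\cdot,t)$ is $C^{1,\alpha}$ up to $\Gamma_u(t)\cap B_1$, uniformly in $|t|<1$. Within distance $c$ of this set, $c\le|\nabla u|\le C$ in $\Omega_u(t)$.
\item[(iii)] Let $k\ge1$ and $\alpha\in(0,1)$. If $b(\cdot,t)\in C^{k,\alpha}$ and $f(\cdot,t)\in C^{k-1,\alpha}$ uniformly in $t$, then $g(\cdot,t)$ is locally $C^{k+1,\alpha}$.
\end{enumerate}
\end{thm}

Condition \eqref{flat} concerns only the positive set. It holds if $u$ is $\e$-monotone with respect to the cone of axis $-e_d$ and half-angle $\theta$: take $\ell=\cot\theta$ and $\phi_t(x')=\sup\{y_d-\ell|x'-y'|:y\in\Omega_u(t)\}$. Thus every $\theta>\arctan\sqrt{d-1}$ is allowed. By (i) and (ii), for $\theta'<\theta$ and $\e$ small, $u$ is fully monotone in the cone of half-angle $\theta'$ near the free boundary. Monotonicity far from the free boundary, which is also part of \cite[Theorem A]{KZ}, cannot follow from \eqref{flat} and is not claimed.

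Examples \ref{E1}--\ref{E3} show that the theorem fails for $\ell=1/\sqrt{d-1}$, that the logarithm in \eqref{log} is necessary, and that $g_t$ need not be H\"older continuous even if $b=f=0$.

For a weak solution $(\rho,u)$ in an open set $Q$, let $\Omega$ and $Z$ be the largest open subsets of $Q$ on which $\rho=1$ a.e.\ and $\rho=0$ a.e., respectively. Put $\Gamma:=Q\setminus(\Omega\cup Z)$. We call a point of $\Gamma$ \emph{fresh} if its backward streamline reaches $Z$ before leaving $Q$.

\begin{thm}\label{B}
Let $(\rho,u)$ be a weak solution of \eqref{weak} such that $u$ is locally bounded away from zero in $\Omega$. (This is automatic if $\inf f>0$.) Every fresh point has a neighborhood in which the following hold.
\begin{enumerate}
\item[(i)] In Lagrangian coordinates, $\Omega=\{t>T(y)\}$ and $Z=\{t<T(y)\}$ for a Lipschitz function $T$. There is $c>0$ such that $\fint_{B_r(x)}u(\cdot,t)\ge cr$ for a.e.\ $t$, all $x\in\Gamma(t)$ and all $r<c$.
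\item[(ii)] For every $t$ and $x\in\Gamma(t)$, the density of $\Omega(t)$ at $x$ is either $\frac12$ or $1$. The points of density $\frac12$ form a relatively open subset of $\Gamma$, and near them $\Gamma(t)$ is a hypersurface with log-Lipschitz normal. The points of $\Gamma(t)$ of density $1$ lie locally in a $C^1$ hypersurface.
\end{enumerate}
\end{thm}

Neither hypothesis can be dropped, by Examples \ref{E1} and \ref{E3}. Even for $b=0$, part (i) removes all regularity assumptions on the source from \cite[Theorem 1.1]{CKM} away from the initial set. The estimate in \cite{CKM} is uniform down to the initial time, whereas ours is local.

Section \ref{S2} contains definitions and known facts. In Section \ref{S3} we compare the integrated pressure with obstacle solutions and give the examples. Sections \ref{S4} and \ref{S5} prove Theorem \ref{B}. Section \ref{S6} relates viscosity solutions to weak solutions, and Section \ref{S7} proves Theorem \ref{A}.

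\section{Preliminaries}\label{S2}

\subsection{Notions of solution}
\begin{definition}
A continuous function $u:Q\to[0,\Lambda]$ is a \emph{viscosity solution} of \eqref{HS} if the following hold, where $\phi\in C^{2,1}_{x,t}$ and $(x_0,t_0)\in\Gamma_u\cap Q$.
\begin{enumerate}
\item[(V1)] $-\Delta u(\cdot,t)=f(\cdot,t)$ in $\Omega_u(t)$, in distributions, for every $t$.
\item[(V2)] If $u-\phi$ has a local maximum in $\overline{\Omega_u}\cap\{t\le t_0\}$ at $(x_0,t_0)$ and $-\Delta\phi>\Lambda$ there, then $\D\phi\le|\nabla\phi|^2$ there.
\item[(V3)] If $u-\phi$ has a local minimum in $\{t\le t_0\}$ at $(x_0,t_0)$, and $\nabla\phi\ne0$ and $\Delta\phi>0$ there, then $\D\phi\ge|\nabla\phi|^2$ there.
\item[(V4)] $(x_0,t_0)$ is a limit of points of $\Omega_u\cap\{t<t_0\}$.
\end{enumerate}
\end{definition}

For continuous $f$, (V1)--(V3) follow from the definition in \cite{K03,KZ}, with the free boundary understood as the space-time boundary of $\Omega_u$, as in \eqref{HS}. Condition (V4) is the continuous expansion condition of \cite{Po}. It is not displayed in \cite{KZ}, but the comparison principle used there needs such a condition to exclude $u=t_+$ when $f=0$. See also Remark \ref{conv}. By (V1), $\Delta u(\cdot,t)\ge-\Lambda$ in all of $Q(t)$, and so $\nabla u\in L^2_{\rm loc}$.

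\begin{definition}
A pair $(\rho,u)$ with $0\le u\le\Lambda$ and $\nabla u\in L^2_{\rm loc}(Q)$ is a \emph{weak solution} if \eqref{weak} holds in distributions, where $b\cdot\nabla\rho:=\dv(b\rho)-\rho\dv b$. We take the representative of $\rho$ that is weakly continuous in time.
\end{definition}

\subsection{Streamlines}
Let $X_{t,s}$ be the flow of $-b$, so that $\partial_tX_{t,s}=-b(X_{t,s},t)$ and $X_{s,s}=\mathrm{id}$. The constant $\tau_0=\tau_0(d,\Lambda)\le1/(200\Lambda)$ will be decreased finitely many times. For $|t-s|\le2\tau_0$, the map $X_{t,s}-\mathrm{id}$ has size at most $1/100$ and Lipschitz constant at most $1/50$.

Given a reference time $t_0$, write $X=X_{t,t_0}$, $\hat u(y,t)=u(X(y),t)$, and similarly $\hat\rho,\hat f$. Put $J=\det DX$ and $A=J(DX)^{-1}(DX)^{-T}$. Then $J=1$ and $A=\mathrm{Id}$ at time $t_0$, and $|\partial_tJ|+|\partial_tA|\le C(d,\Lambda)$ for $|t-t_0|\le1$. Since $\partial_tJ=-J\,(\dv b)\circ X$, a bi-Lipschitz change of variables turns \eqref{weak} into
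\begin{equation}\label{lag}
\partial_t(J\hat\rho)=\dv(A\nabla\hat u)+(\partial_tJ+J\hat f)\hat\rho .
\end{equation}
Distributional inequalities transform in the same way.

\begin{lemma}\label{mono}
For a weak solution, $\hat\rho$ is non-decreasing in $t$.
\end{lemma}
\begin{proof}
Let $t$ be a Lebesgue point of $A\nabla\hat u$, $\partial_tJ$ and $(\partial_tJ+J\hat f)\hat\rho$, viewed as $L^2_{\rm loc}$-valued functions, at which $\hat u(1-\hat\rho)=0$. Take a cutoff $\zeta\ge0$ and set $\psi=\zeta\min\{\hat u(\cdot,t)/\delta,1\}$. The function $s\mapsto\int J(s)(1-\hat\rho(s))\psi$ is non-negative and vanishes at $s=t$. So its derivative vanishes there, which by \eqref{lag} means $\int A\nabla\hat u\cdot\nabla\psi=\int J\hat f\hat\rho\psi$. Drop the non-negative term containing $A\nabla\hat u\cdot\nabla\hat u$ and let $\delta\to0$. This gives $\dv(A\nabla\hat u)+J\hat f\hat\rho\ge0$. Hence $\partial_t(J\hat\rho)\ge\hat\rho\,\partial_tJ$, which is the claim.
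\end{proof}

\subsection{The obstacle problem}
An \emph{obstacle solution} is a function $v\ge0$ with $\Delta v=\chi_{\{v>0\}}$. In a ball there is one for any continuous non-negative boundary data. We use the following facts \cite{C98,W,Mo,PSU}.
\begin{enumerate}
\item[(O1)] If $v$ is a solution in $B_r$, then $v+r|\nabla v|+r^2|D^2v|\le C_d(v(0)+r^2)$ in $B_{3r/4}$. Locally uniform limits of solutions are solutions, and the convergence is in $C^1_{\rm loc}$.
\item[(O2)] If $v(x)>0$, then $\sup_{B_s(x)}v\ge v(x)+s^2/(2d)$.
\item[(O3)] The quantity $E(v,r):=r^{-d-2}\int_{B_r}(|\nabla v|^2+2v)-2r^{-d-3}\int_{\partial B_r}v^2$ is non-decreasing in $r$, and it is constant only if $v$ is $2$-homogeneous. The nonzero $2$-homogeneous solutions are $P_e(y):=\frac12(y\cdot e)_+^2$ with $|e|=1$, and the set $\mathcal P$ of quadratic forms $q\ge0$ with $\Delta q=1$. Blow-ups at free boundary points are of these two types.
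\item[(O4)] $E$ takes a single value $E_*$ on $\mathcal P$. For $q\in\mathcal P$, the quantity $H(v,q,r):=r^{-d-3}\int_{\partial B_r}(v-q)^2$ satisfies $\partial_rH\ge\frac2r(E(v,r)-E_*)$.
\end{enumerate}
The differential inequalities in (O3) and (O4) come from integration by parts and do not require the origin to be a free boundary point.

\section{Integration along streamlines, and examples}\label{S3}

\subsection{An energy estimate}
Let $I=[s_1,s_2]$ have length $\tau\le\tau_0$ and contain the reference time. For a time-dependent vector field $\xi$ define
\[
(K\xi)(s):=(\mathrm{Id}-A(s))\xi(s)+\int_{s_1}^s\partial_tA\,\xi\,dt .
\]
The operator $K$ commutes with multiplication by functions of $y$, and its norm on $L^\infty(I;L^q)$ is at most $C\tau$ for every $q$. If $z(s)=\int_{s_1}^sp\,dt$, integration by parts in time gives $\int_{s_1}^sA\nabla p\,dt=(\mathrm{Id}-K)\nabla z(s)$.

\begin{lemma}\label{energy}
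Let $p\ge0$ be bounded on $B_r\times I$ with $\nabla p\in L^2$, and let $z$ be as above. Suppose that for all $s\in I$ and all cutoffs $\zeta\in C_c^1(B_r)$,
\begin{equation}\label{sub}
\int(\mathrm{Id}-K)\nabla z(s)\cdot\nabla(\zeta^2z(s))+\frac12\int\zeta^2z(s)\le0 .
\end{equation}
Then
\begin{equation}\label{cacc}
\sup_{s\in I}\int\zeta^2|\nabla z(s)|^2+\int\zeta^2z(s_2)\le C_d\int|\nabla\zeta|^2z(s_2)^2 .
\end{equation}
Moreover, there is $c_1=c_1(d)>0$ such that $\fint_{B_r}z(s_2)^2\le c_1^2r^4$ implies $z=0$ in $B_{r/2}$.
\end{lemma}
\begin{proof}
Put $N=\sup_s\|\zeta\nabla z(s)\|_2$ and $F=\|z(s_2)\nabla\zeta\|_2$. Since $0\le z(s)\le z(s_2)$, \eqref{sub} gives
\[
\|\zeta\nabla z(s)\|_2^2+\frac12\int\zeta^2z(s)\le2NF+C\tau N(N+2F).
\]
For small $\tau_0$ this yields \eqref{cacc}. Now scale to $r=1$. Let $r_k=\frac12+2^{-k-1}$ and $F_k=\int_{B_{r_k}}z(s_2)^2$, and take $\zeta$ to be a cutoff between $B_{r_{k+1}}$ and $B_{r_k}$. Then $\varphi=\zeta^2z(s_2)$ satisfies $\|\nabla\varphi\|_2^2+\|\varphi\|_1\le C4^kF_k$. Nash's inequality $\|\varphi\|_2^{2+4/d}\le C\|\nabla\varphi\|_2^2\|\varphi\|_1^{4/d}$ gives $F_{k+1}\le C(4^kF_k)^{(d+4)/(d+2)}$. Hence $F_k\to0$ if $F_0$ is small.
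\end{proof}

\subsection{Approximation by obstacle solutions}
Fix $y_0\in\R^d$, $R\in(0,1]$ and $t_1<t_2\le t_1+\tau_0$. Define the tubes
\[
\T_j:=\{(X_{t,t_1}(y),t):|y-y_0|\le jR,\ t_1\le t\le t_2\}.
\]
Until the end of Section \ref{S5}, apart from the examples, we assume:
\begin{enumerate}
\item[(H)] $(\rho,u)$ is a weak solution in a neighborhood of $\T_7$, and $\rho(\cdot,t_1)=0$ in $B_{7R}(y_0)$.
\end{enumerate}
Set
\[
w(x,t):=\int_{t_1}^tu(X_{s,t}(x),s)\,ds .
\]
This function is non-decreasing and $\Lambda$-Lipschitz along streamlines. For a ball $B\subset\T_7(t)$, define its \emph{age} $\tau(B,t)$ as the smallest $\tau\ge0$ such that $w(\cdot,t-\tau)=0$ a.e.\ on $X_{t-\tau,t}(B)$. By \eqref{lag} and Gronwall's inequality, $\rho(\cdot,t-\tau)$ also vanishes on that set.

\begin{lemma}\label{approx}
The function $w$ is continuous away from the lateral boundary of $\T_7$. If $B=B_r(x)$ is compactly contained in the interior of $\T_7(t)$, then
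\begin{equation}\label{dead}
\sup_Bw(\cdot,t)\le c_1r^2\quad\Longrightarrow\quad w(\cdot,t)=0\text{ in }B_{r/2}(x).
\end{equation}
Moreover, there is an obstacle solution $v$ in $B_{r/2}(x)$ with
\[
|w(\cdot,t)-v|\le C(d,\Lambda)\,\tau(B,t)\big(r^2+\sup_Bw(\cdot,t)\big).
\]
\end{lemma}
\begin{proof}
Use $t$ as the reference time and let $I=[t-\tau,t]$, where $\tau=\tau(B,t)$. Rescale space so that $B=B_1$, dividing $u$ and $w$ by $r^2$ and leaving time unchanged. The bounds on $A$ and $J$ are preserved. Put $S=\sup_{B_1}w(\cdot,t)$. Integrating \eqref{lag} gives
\begin{equation}\label{memory}
\dv\big((\mathrm{Id}-K)\nabla\hat w\big)(s)=h(s),\qquad|h(s)-\hat\rho(s)|\le C\tau,\qquad s\in I.
\end{equation}
By Lemma \ref{mono}, $\hat\rho(s)=1$ a.e.\ on $\{\hat w(s)>0\}$. So \eqref{sub} holds, and Lemma \ref{energy} gives \eqref{dead} and a bound $CS$ for $\nabla\hat w$ in $L^\infty(I;L^2_{\rm loc})$.

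We improve the integrability by Meyers' argument. For a cutoff $\zeta$,
\[
\dv\big((\mathrm{Id}-K)\nabla(\zeta\hat w)\big)=\zeta h+\nabla\zeta\cdot(\mathrm{Id}-K)\nabla\hat w+\dv\big((\mathrm{Id}-K)(\hat w\nabla\zeta)\big).
\]
For $2\le q\le2d$ the Laplacian is an isomorphism from $W_0^{1,q}(B_1)$ to $W^{-1,q}(B_1)$. By a Neumann series, for small $\tau_0$ the operator on the left is an isomorphism from $L^\infty(I;W^{1,q}_0)$ to $L^\infty(I;W^{-1,q})$. If $\nabla\hat w\in L^\infty L^q_{\rm loc}$, the right side lies in $L^\infty W^{-1,q'}$ with $\frac1{q'}=\frac1q-\frac1{2d}$. After $d-1$ steps we reach
\[
\sup_{s\in I}\|\nabla\hat w(s)\|_{L^{2d}(B_{3/4})}\le C(1+S).
\]
Thus $\hat w$ is uniformly H\"older continuous in space. It is Lipschitz in time, so $w$ is continuous.

Let $z$ vanish on $\partial B_{1/2}$ and solve $\Delta z=\dv(K\nabla\hat w)(t)+h(t)-\rho(\cdot,t)$. Then $z$ is continuous and $|z|\le\delta:=C\tau(1+S)$. The function $W=w(\cdot,t)-z$ satisfies $\Delta W=\rho(\cdot,t)$. Let $v$ be the obstacle solution in $B_{1/2}$ with boundary data $w(\cdot,t)$. On $\{v>W+\delta\}$ we have $v>0$, so $\Delta v=1\ge\Delta W$. On $\{W-\delta>v\}$ we have $w>0$, so $\Delta W=1\ge\Delta v$. By the maximum principle both sets are empty. Hence $|w-v|\le2\delta$.
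\end{proof}

\begin{proposition}\label{quad}
There is $\bar r=\bar r(d,\Lambda,R)\le R/100$ such that the following hold for $(x,t)\in\T_6$ with $w(x,t)=0$. First, $\sup_{B_r(x)}w(\cdot,t)\le C_dr^2$ for $r\le4\bar r$. Second, for $r\le\bar r$ there is an obstacle solution $v_r$ in $B_{2r}(x)$ such that
\begin{equation}\label{vr}
|w(\cdot,t)-v_r|\le C(d,\Lambda)\,\tau(B_{4r}(x),t)\,r^2\ \text{ in }B_{2r}(x),\qquad|D^2v_r|\le C_d,\quad|\nabla v_r|^2\le C_dv_r\ \text{ in }B_r(x).
\end{equation}
\end{proposition}
\begin{proof}
Let $S(r)=r^{-2}\sup_{B_r(x)}w(\cdot,t)$. Lemma \ref{approx} and (O1) give
\[
S(r/4)\le C_d+C\tau_0(1+S(r))\le2C_d+\tfrac12S(r)
\]
if $\tau_0$ is small. Since $S(R/2)\le4\Lambda R^{-2}$, iteration proves the first claim. The second follows from Lemma \ref{approx} in $B_{4r}(x)$, from (O1), and from the inequality $|\nabla v|^2\le Cv$ for non-negative functions with bounded $C^{1,1}$ norm.
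\end{proof}

\subsection{Examples: optimality of the hypotheses and conclusions}
In all three examples $f=0$.

\begin{example}[The threshold]\label{E1}
Let $q=(d-1)x_d^2-|x'|^2$ and let $b=-\nabla q$ in $B_2$. Put $u=q$ in the cone $\{x_d<-|x'|/\sqrt{d-1}\}$ and $u=0$ elsewhere. Since $q$ is harmonic and $|\nabla q|^2+b\cdot\nabla q=0$, this is a stationary classical solution away from the vertex. At the vertex, (V2) holds because $\phi_t\le0$ and $b=0$. Condition (V3) is vacuous there because $u=O(|x|^2)$. So \eqref{flat} holds with $\e=0$ and $\ell=1/\sqrt{d-1}$, and the drift is linear. Yet the corner persists and $u$ is degenerate at it. The pair $(\chi_{\Omega_u},u)$ is also a weak solution. Its vertex is not fresh and has density strictly between $0$ and $\frac12$.
\end{example}

\begin{example}[The modulus]\label{E2}
Let $d=2$; dummy variables give the other dimensions. Define $\Phi$ near $0$ in the closed upper half-plane by $\Phi(0)=0$ and $\Phi'(z)=1+iz\log z$. It is a $C^1$ diffeomorphism onto one side of a curve through $0$. Let $u=\operatorname{Im}\Phi^{-1}$ on that side and $u=0$ on the other. Then $\operatorname{Re}\Phi'(z)=u_{x_2}/|\nabla u|^2$ at the point $\Phi(z)$. For real $s$ we have $\Phi'(s)=1+\pi s_-+is\log|s|$, and $x_1=\operatorname{Re}\Phi(s)$ satisfies $(1+\pi s_-)^2=1+2\pi(x_1)_-$. Hence $u$ is a stationary classical solution for the Lipschitz drift
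\[
b=-\big(1+2\pi(x_1)_-\big)^{-1/2}e_2 .
\]
The slope of its free boundary is asymptotic to $x_1\log|x_1|$. After a rotation and the rescaling $u(\kappa x)/\kappa$, $b(\kappa x)$, it satisfies the hypotheses of Theorem \ref{A} with $\e=0$ and $\ell$ as small as we like. So \eqref{log} is sharp.
\end{example}

\begin{example}[Time regularity]\label{E3}
Let $b=0$, $g(t)=\int_0^ta$ and $u=a(t)(g(t)-x_d)_+$. If $a$ is continuous and increasing with values in $[\frac18,\frac14]$, then $u$ satisfies the hypotheses of Theorem \ref{A} and of \cite[Theorems A and B]{KZ}. But $g'=a$ need not be H\"older continuous. If instead $a(t)=t_-$ and $\rho=\chi_{\{x_d<g(t)\}}$, we get a weak solution for which the origin is fresh and Theorem \ref{B}(i) fails.
\end{example}

\section{Non-degeneracy}\label{S4}

The next lemma passes a lower bound for the pressure from one scale to the next.

\begin{lemma}\label{step}
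Let $v$ be an obstacle solution in $B_1$ with $|D^2v|\le C_d$. Let $u\ge0$ be continuous and superharmonic in an open set containing $\{|\nabla v|\ge\kappa\}$, where $\kappa>0$. There is $N=N(d)$ such that, if $N\eta\le\frac12$ and $u\ge|\nabla v|-\eta$ in that open set, then
\[
u\ge(1-N\eta)\big(|\nabla v|-\kappa-\eta/8\big)\quad\text{in }B_{1/2}.
\]
\end{lemma}
\begin{proof}
Let $G=\big((1-N\eta)(|\nabla v|-\kappa)-u\big)_+$. It is continuous and vanishes where $|\nabla v|\le\kappa$. On $\{G>0\}$ we have $v>0$, so $\nabla v$ is harmonic there. Hence $G$ is subharmonic in $B_1$. By hypothesis, $G\le\eta(1-N|\nabla v|)_+$.

Put $s=4d/N$, and suppose that $G(y)>0$ and $B_{2s}(y)\subset B_1$. By (O2), $|\nabla v|\ge s/(2d)=2/N$ at some point of $\overline{B_s(y)}$. So $|\nabla v|\ge1/N$, and therefore $G=0$, on a ball of radius $c_ds$ inside $B_{2s}(y)$. The mean value inequality gives $G(y)\le(1-c_d')\sup_{B_{2s}(y)}G$. Iterating $\lfloor1/(4s)\rfloor$ times and taking $N$ large, we get $G\le\eta/16$ in $B_{1/2}$.
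\end{proof}

Write $\Gamma_w(t):=\partial\{w(\cdot,t)>0\}$.

\begin{proposition}\label{nondeg}
There is $\sigma_0=\sigma_0(d,\Lambda,R)>0$ with the following property. Suppose that $u\ge m_0>0$ a.e.\ on $\T_5\cap\{w\ge\sigma_0\}$. Then, for $r\le\bar r$ and with constants depending only on $d,\Lambda,R,m_0$:
\begin{enumerate}
\item[(a)] $\fint_{B_r(x)}u(\cdot,t)\ge cr$ for a.e.\ $t$ and all $x\in\Gamma_w(t)\cap\T_3(t)$;
\item[(b)] $\tau(B_r(x),t)\le Cr$ for all $(x,t)\in\T_2$ with $w(x,t)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. {\it Lower bounds for $u$.} Since $\rho=1$ a.e.\ on the open set $\{w>0\}$, for a.e.\ $t$ the function $u(\cdot,t)$ is continuous and superharmonic in $\{w(\cdot,t)>0\}$. Fix such a $t$ and a point $x\in\Gamma_w(t)\cap\T_4(t)$. Put $r_k=2^{-k}\bar r$ and $v_k=v_{r_k}$. Let $\delta_k$ be a non-increasing sequence with $\delta_0=C(d,\Lambda)\tau_0$ and $|w-v_k|\le\delta_kr_k^2$. We claim that
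\begin{equation}\label{ind}
u\ge\lambda_k(|\nabla v_k|-\eta_kr_k)\quad\text{in }B_{r_k}(x),
\end{equation}
where
\[
\eta_0=C_d\sqrt{\delta_0},\qquad\eta_{k+1}=\tfrac14\eta_k+C_d\sqrt{\delta_k},\qquad\lambda_0=c_dm_0/\bar r,\qquad\lambda_{k+1}=(1-N\eta_k)\lambda_k .
\]
By \eqref{vr}, $|\nabla v_k|\ge C_d\sqrt{\delta_k}\,r_k$ implies $w>\delta_kr_k^2$. This gives \eqref{ind} for $k=0$, with $\sigma_0:=\delta_0\bar r^2$. It also lets us apply Lemma \ref{step} at scale $r_k$ with $\kappa=C_d\sqrt{\delta_k}$. In $B_{r_k}(x)$ we have $|v_k-v_{k+1}|\le2\delta_kr_k^2$ and $|\Delta(v_k-v_{k+1})|\le1$. The interior gradient estimate on balls of radius $\sqrt{\delta_k}\,r_k$ gives
\begin{equation}\label{grad}
|\nabla v_k-\nabla v_{k+1}|\le C_d\sqrt{\delta_k}\,r_k\quad\text{in }B_{r_{k+1}}(x).
\end{equation}
So \eqref{ind} follows by induction. Here $\eta_k\le C\sqrt{\tau_0}$, and we take $\tau_0$ so small that $1-N\eta_k\ge2^{-1/2}$.

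By \eqref{dead}, $\sup_{B_{r_k/2}(x)}v_k-v_k(x)\ge c_dr_k^2$ when $\tau_0$ is small. Hence $|\nabla v_k|\ge c_dr_k$ on a ball of radius $c_dr_k$ inside $B_{r_k}(x)$, and \eqref{ind} gives
\begin{equation}\label{low}
\fint_{B_{r_k}(x)}u(\cdot,t)\ge c_d\lambda_kr_k .
\end{equation}

2. {\it Upper bounds for the age.} Suppose that $\fint_{B_r}u\ge cr^\beta$ for balls centered on $\Gamma_w$ in $\T_{j+1}$, at almost every time. Let $(x,t)\in\T_j$ with $w(x,t)=0$, and let $\tau=\tau(B_r(x),t)$. For $s\in(t-\tau,t)$, the connected set $X_{s,t}(B_r(x))$ contains a zero of $w(\cdot,s)$ and a point where $w(\cdot,s)>0$. So it contains some $x_s\in\Gamma_w(s)$, and $B_r(x_s)\subset X_{s,t}(B_{3r}(x))$. Integrating in $s$,
\[
c\,\tau r^\beta\le\fint_{B_{3r}(x)}w(\cdot,t)\le Cr^2,\qquad\text{so}\qquad\tau\le Cr^{2-\beta}.
\]

3. {\it Bootstrap.} First take $\delta_k\equiv\delta_0$. Then $\lambda_k\ge2^{-k/2}\lambda_0$, so \eqref{low} gives $\beta=\frac32$ in $\T_4$. By Step 2, ages are at most $Cr^{1/2}$ in $\T_3$. In $\T_3$ we may therefore take $\delta_k=\min\{\delta_0,Cr_k^{1/2}\}$. Now $\sum\eta_k\le C$ and $\inf\lambda_k\ge c$. This proves (a), and Step 2 with $\beta=1$ proves (b).
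\end{proof}

Under the same hypothesis, define for $|y-y_0|<2R$
\[
T(y):=\max\{t\in[t_1,t_2]:w(X_{t,t_1}(y),t)=0\}.
\]
Applying (b) at time $T(y)$ with $r=2|y-y'|$ gives $T(y)-T(y')\le C|y-y'|$. We have $\rho=1$ a.e.\ on $\{t>T\}$, and $\rho=0$ a.e.\ on $\{t<T\}$ by \eqref{lag}. Thus in the interior of $\T_2$,
\begin{equation}\label{sets}
\Omega=\{w>0\}=\{t>T\},\qquad Z=\{t<T\},\qquad\Gamma(t)=\Gamma_w(t).
\end{equation}
For the last identity, suppose $w(\cdot,t)=0$ near $x$. By \eqref{dead} and the Lipschitz bound along streamlines, $w$ stays zero on the streamline of $(x,t)$ for a short time, so $(x,t)\in Z$.

\section{Regular and singular points}\label{S5}

We keep the hypothesis of Proposition \ref{nondeg}. By \eqref{vr} and part (b) of that proposition, at each point $(x,t)\in\Gamma$ in the interior of $\T_2$,
\begin{equation}\label{cubic}
|w(\cdot,t)-v_r|\le C_0r^3\quad\text{in }B_{2r}(x),\qquad r\le\bar r .
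\end{equation}
Only this estimate, Proposition \ref{quad} and \eqref{dead} are used in the next two subsections. Put $P_{e,a}(y)=\frac12(y\cdot e+a)_+^2$ and
\[
\fl(x,t,r):=\inf_{|e|=1,\,a\in\R}\ r^{-2}\sup_{B_r(x)}|w(\cdot,t)-P_{e,a}| .
\]

\subsection{Regular points}
\begin{lemma}\label{lin}
Let $v$ be an obstacle solution in $B_1$ with $|v-P_e|\le\eta\le c_d$. There is a harmonic function $h$ in $B_{1/2}$, odd with respect to $\{y\cdot e=0\}$, such that $|h|\le\eta$ and $|v-P_e-h\chi_{\{y\cdot e>0\}}|\le C_d\eta^{3/2}$ in $B_{1/2}$.
\end{lemma}
\begin{proof}
Take $e=e_d$, $P=P_e$ and $s=C_d\sqrt\eta$. Then $v>0$ in $\{y_d>s\}$, and $v=0$ in $B_{3/4}\cap\{y_d<-s\}$ by (O2). The function $|v-P|$ is subharmonic, since the larger of $v$ and $P$ has Laplacian $1$. A barrier in $B_{3/4}\cap\{y_d>-s\}$ gives $|v-P|\le C\eta(y_d+s)_+$ in $\overline{B_{1/2}}$.

Let $h$ be harmonic in $B_{1/2}\cap\{y_d>0\}$, equal to $v-P$ on the spherical part of the boundary and to $0$ on the flat part. Extend it oddly. Then $|h|\le C\eta(y_d+s)$ for $y_d>0$, so the desired bound holds for $y_d\le s$. For $y_d>s$ it follows from the maximum principle, because $v-P-h$ is harmonic there.
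\end{proof}

\begin{proposition}\label{reg}
There are $\eta_*=\eta_*(d)>0$ and $r_*=r_*(d,C_0,\bar r)>0$ with the following property. Let $(x_0,t)\in\Gamma\cap\T_1$ with $t_1<t<t_2$, let $r_0\le r_*$, and suppose $\fl(x_0,t,2r_0)<\eta_*/4$. Then in $B_{c_dr_0}(x_0)$ the set $\Omega(t)$ is one side of a $C^1$ graph, and its normal satisfies
\[
|\nu(x)-\nu(\tilde x)|\le C_d\frac{|x-\tilde x|}{r_0}\log\frac{r_0}{|x-\tilde x|}.
\]
\end{proposition}
\begin{proof}
Rescale so that $r_0=1$. The constant in \eqref{cubic} becomes $C_0r_0$, which is as small as we wish. Fix $x\in\Gamma(t)\cap B_1(x_0)$ and move it to the origin. Then $|w-P_{e_0,a_0}|\le\eta_*$ in $B_1$, with $e_0$ independent of $x$.

1. {\it Improvement of flatness.} Suppose that in $B_1$ we have $|w-P_{e,a}|\le\eta\le\eta_*$ and $|w-v|\le\delta\le\eta$, for an obstacle solution $v$. Since $0\in\Gamma_w(t)$, the identity $w(0)=0$ and \eqref{dead} give $|a|\le C\sqrt\eta$. Apply Lemma \ref{lin} in $B_{1/2}(-ae)$, in coordinates centered at $-ae$ with $e=e_d$. By oddness,
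\[
h=y_d(a'+q\cdot y')+O(\eta|y|^3),\qquad|a'|+|q|\le C\eta .
\]
For $e'=(q,1)/|(q,1)|$ we have $P_{e',a'}=P_{e_d}+(y_d)_+(a'+q\cdot y')+O(\eta^2)$. Return to the original coordinates. If $|a|\le\lambda\le\frac1{16}$, we have found $\tilde e,\tilde a$ with $|\tilde e-e|+|\tilde a-a|\le C\eta$ and
\[
|w-P_{\tilde e,\tilde a}|\le C\lambda^3\eta+C\eta^{3/2}+\delta\quad\text{in }B_\lambda .
\]
Choose $\lambda$, then $\eta_*$, then $r_*$, so that the right side is at most $\lambda^{11/4}\eta$ whenever $\delta\le C_0r_*\eta/\eta_*$. By \eqref{cubic} this step can be repeated at each scale $\lambda^k$ with $\eta=\eta_*\lambda^{3k/4}$. The directions converge geometrically to some $e=e(x)$, and the shifts converge to $0$. Hence
\begin{equation}\label{c34}
|w-P_e|\le C\eta_*r^{11/4}\ \text{ in }B_r\quad(r\le1),\qquad|e-e_0|\le C\eta_* .
\end{equation}

2. {\it The endpoint estimate.} For small dyadic $r$, apply Lemma \ref{lin} to $v_r$ in $B_r$ with $\eta=Cr^{3/4}$. Since $\eta^{3/2}\le Cr$, we obtain odd harmonic functions $h_r$ with
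\[
|h_r|\le Cr^{11/4},\qquad|w-P_e-h_r\chi_{\{y\cdot e>0\}}|\le Cr^3\qquad\text{in }B_{r/2}.
\]
Thus $|D^j(h_r-h_{2r})|\le Cr^{3-j}$ in $B_{r/4}$ for $j\le3$. For $j\le2$ we have $D^jh_r(0)\to0$ as $r\to0$, so summing over smaller scales gives $|D^jh_r(0)|\le Cr^{3-j}$. Summing over larger scales gives $|D^3h_r|\le C|\log r|$ in $B_{r/4}$. By Taylor's formula,
\begin{equation}\label{end}
|w-P_e|\le Cr^3|\log r|\quad\text{in }B_r,\qquad r\le c.
\end{equation}

3. {\it The graph.} By \eqref{c34} and \eqref{dead}, in $B_{1/2}$ we have $w>0$ where $y\cdot e>|y|/20$ and $w=0$ where $y\cdot e<-|y|/20$. This holds at every $x$, so $\Gamma(t)$ is a Lipschitz graph in the direction $e_0$ near $x_0$, with $\Omega(t)$ on one side. Let $x,\tilde x$ be two of its points, at distance $r$. On $B_r(x+5re_0)$ the functions $P_{e(x)}(\cdot-x)$ and $P_{e(\tilde x)}(\cdot-\tilde x)$ are quadratic polynomials, and by \eqref{end} they differ by at most $Cr^3|\log r|$. Comparing their coefficients gives
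\[
|e(x)-e(\tilde x)|\le Cr|\log r|,\qquad|(\tilde x-x)\cdot e(x)|\le Cr^2|\log r|.
\]
So the graph is $C^1$ with $\nu=-e$, and the estimate follows.
\end{proof}

Call a point of $\Gamma$ \emph{regular} if it satisfies the hypothesis of Proposition \ref{reg} for some $r_0$, and \emph{singular} otherwise. Since $w$ is continuous, the regular set is relatively open.

\subsection{Singular points}
\begin{proposition}\label{sing}
Fix $t\in(t_1,t_2)$, and let $\Sigma$ be the compact set of singular points of $\Gamma(t)\cap\T_1(t)$. There is a continuous map $x\mapsto q_x$ from $\Sigma$ to $\mathcal P$ such that $w(x+y,t)=q_x(y)+o(|y|^2)$, uniformly in $x\in\Sigma$.
\end{proposition}
\begin{proof}
Move $x\in\Sigma$ to the origin. Let $r_k,v_k$ be as in Section \ref{S4}, and put $E_k=E(v_k,r_k)$. By \eqref{cubic} and \eqref{grad},
\[
E_{k+1}\le E(v_k,r_{k+1})+Cr_k^{1/2}\le E_k+Cr_k^{1/2}.
\]
So the bounded sequence $E_k$ has a limit $E_\infty$, and
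\begin{equation}\label{weiss}
E_\infty-Cr_k^{1/2}\le E(v_k,r)\le E_k\qquad\text{for }r_{k+1}\le r\le r_k .
\end{equation}
By \eqref{cubic} and (O1), every sequence of rescalings $r^{-2}w(r\,\cdot,t)$ with $r\to0$ has a subsequence converging to a global obstacle solution $v$. This solution is nonzero by \eqref{dead}, and $E(v,\cdot)\equiv E_\infty$ by \eqref{weiss}. Since $x$ is singular, (O3) gives $v\in\mathcal P$. Hence $E_\infty=E_*$.

Let $H_x(q,r):=H(w(x+\cdot,t),q,r)$. For $r\in[r_{k+1},r_k]$ it differs from $H(v_k,q,r)$ by at most $Cr_k$. Summing (O4) and \eqref{weiss} over dyadic intervals, we get
\[
H_x(q,s)\le H_x(q,r)+Cr^{1/2}\qquad\text{for }s\le r\le\bar r,\ q\in\mathcal P,\ x\in\Sigma .
\]
Let $q_x$ be one blow-up at $x$. Given $\delta>0$, choose $r$ with $H_x(q_x,r)+Cr^{1/2}<\delta$. By continuity of $w$, the same inequality holds for $H_{\tilde x}(q_x,r)$ if $\tilde x\in\Sigma$ is near $x$. Then $H_{\tilde x}(q_x,s)<\delta$ for all $s\le r$. This shows that blow-ups are unique, that $q_x$ is continuous, and that $H_x(q_x,s)\to0$ uniformly on $\Sigma$. By \eqref{cubic} and the $C^{1,1}$ bound on $v_s$, this $L^2$ convergence is uniform convergence.
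\end{proof}

\noindent{\bf Proof of Theorem \ref{B}.} Let $(x_0,t_0)$ be fresh. Follow its streamline forward from a point of $Z$, and let $t^*\le t_0$ be the first time at which it leaves $Z$. For $t_1<t^*<t_2$ close together and $R$ small, (H) holds in a tube around this streamline. The set $\T_5\cap\{w\ge\sigma_0\}$ is a compact subset of $\Omega$, so Proposition \ref{nondeg} applies. By \eqref{sets}, the streamline enters $\Omega$ immediately after $t^*$, and it stays there by Lemma \ref{mono}. Therefore $t^*=t_0$, and (i) follows from Proposition \ref{nondeg} and \eqref{sets}.

Regular points are covered by Proposition \ref{reg}. At a singular point $x$, the zero set of $w(x+\cdot,t)$ in $B_r$ lies in $\{q_x\le o(r^2)\}$, so $\Omega(t)$ has density $1$. By Proposition \ref{sing} and Whitney's extension theorem, there is $F\in C^2$ with $\nabla F(x)=0$ and $D^2F(x)=D^2q_x\ne0$ for $x\in\Sigma$. The implicit function theorem, applied to a suitable component of $\nabla F$, completes the proof of (ii).\qed

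\section{Sup- and inf-convolutions}\label{S6}

Here we derive distributional inequalities from the viscosity conditions. For global problems, the two notions of solution are usually identified through uniqueness \cite{KM,KPW}. For local solutions we argue directly, by averaging the convolutions used in \cite{CS,K03} over their radius.

\begin{lemma}\label{speed}
Let $u$ be a viscosity solution. Let $\sigma(y,s)=\pm(|y-\gamma(s)|-r(s))$, with $\gamma$ and $r>0$ of class $C^1$, and suppose $\sigma$ vanishes at $(\bar x,t)\in\Gamma_u$. Let $\mathcal N$ be a neighborhood of $(\bar x,t)$ in $\{s\le t\}$. The limits below are taken as $y\to\bar x$ with $\sigma(y,t)>0$.
\begin{enumerate}
\item[(a)] If $\sigma\ge0$ on $\overline{\Omega_u}\cap\mathcal N$, then $a:=\limsup u(y,t)/\sigma(y,t)$ is finite and $\D\sigma(\bar x,t)\le a$.
\item[(b)] If $u>0$ on $\{\sigma>0\}\cap\mathcal N$, then $a:=\liminf u(y,t)/\sigma(y,t)$ is positive and $\D\sigma(\bar x,t)\ge a$. This part uses only {\rm(V1)} and {\rm(V3)}.
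\end{enumerate}
\end{lemma}
\begin{proof}
We use the standard radial barrier estimate. For small $h$ and $s$ near $t$, suppose that $\Delta z\ge-M$ and $z\le\kappa h$ in $B_h(\bar x)\cap\{\sigma(\cdot,s)>0\}$, and that $z\le0$ on $\{\sigma(\cdot,s)=0\}$. Then
\begin{equation}\label{bar}
z\le C_d(\kappa+Mh)\sigma\quad\text{in }B_{h/2}(\bar x)\cap\{\sigma(\cdot,s)>0\}.
\end{equation}
In (a), taking $z=u(\cdot,t)$ shows that $a<\infty$. Given $\kappa>0$, choose $h<\kappa$ with $u(\cdot,t)\le(a+\kappa)\sigma_+$ on $\overline{B_h(\bar x)}$. By continuity, \eqref{bar} applies to $z=u(\cdot,s)-(a+\kappa)\sigma(\cdot,s)$ for $s\le t$ close to $t$. So $u\le(a+C\kappa)\sigma_+$ near $(\bar x,t)$ for $s\le t$. Hence, for any $a'>a$ and $k$ large, $\phi=a'(\sigma-k\sigma^2)$ is admissible in (V2). This gives $\D\sigma\le a'$.

In (b), $a>0$ by Hopf's lemma. The same argument, applied to $z=a''\sigma-u$ with $a''<a$, shows that $\phi=a'(\sigma+k\sigma^2)$ is admissible in (V3) for any $a'\in(0,a)$.
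\end{proof}

The next lemma is a form of a classical asymptotic expansion; compare \cite[Lemma 11.17]{CS}.

\begin{lemma}\label{slope}
Let $G$ be a ball or the exterior of a ball. Let $\bar x\in\partial G$, let $e$ be the inner normal of $G$ at $\bar x$, and let $\sigma=\dist(\cdot,\partial G)$. Suppose $z$ is continuous with $\Delta z\le M$ in $G$ near $\bar x$, and that $a=\liminf_{G\ni y\to\bar x}z/\sigma$ is finite. Then $z(\bar x+hy)/h\to a\,y\cdot e$ in $L^1_{\rm loc}(\{y\cdot e>0\})$ as $h\to0$.
\end{lemma}
\begin{proof}
For $\kappa>0$, the function $z_\kappa=z-(a-\kappa)\sigma$ is non-negative near $\bar x$, and its Laplacian is bounded above. Let $B\Subset\{y\cdot e>0\}$ be a ball. The mean value inequality along a chain of balls and Hopf's barrier give, for small $h$,
\[
\frac1h\fint_{\bar x+hB}z_\kappa\le C_B\inf_{G\cap B_h(\bar x)}\frac{z_\kappa}\sigma+O(h)\le C_B\kappa+O(h).
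\]
Let $h\to0$ and then $\kappa\to0$.
\end{proof}

\begin{proposition}\label{vw}
{\rm(a)} A viscosity solution satisfies $\D\chi_{\overline{\Omega_u}}\le\Delta u+\Lambda$ in distributions.

{\rm(b)} Let $u$ be continuous and satisfy {\rm(V1)} and {\rm(V3)}. If forward streamlines do not leave $\Omega_u$, then $\D\chi_{\Omega_u}\ge\Delta u$ in distributions.
\end{proposition}
\begin{proof}
We work in a compact subset of $Q$, with $\delta$ small. Let $\omega$ be a smooth probability density that is positive exactly on $(\delta,2\delta)$ and satisfies $\omega\le C/\delta$. Put $\Theta(r)=\int_0^r\omega$. Define
\[
\M_hU(x):=\frac{2(d+2)}{h^2}\fint_{B_h(x)}(U-U(x)).
\]
Then $\M_hU\to\Delta U$ in distributions as $h\to0$. For a unit vector $e$, direct computation gives
\begin{equation}\label{id}
2(d+2)\int_{-1}^1\fint_{B_1}\big[(y\cdot e+\xi)_+-\xi_+\big]\,dy\,d\xi=1 .
\end{equation}

{\it Proof of (a).} Let $\sd(x,t)$ be the distance from $x$ to the time-$t$ slice of $\overline{\Omega_u}$. We first bound its rate of decrease. Let $\delta\le r\le3\delta$ and $r<\sd(x,t)$. Suppose that the closed ball $\overline{B_{r-N(s-t)}(x)}$ first meets $\overline{\Omega_u}$ at a time $s>t$ when its radius is still at least $r/2$. By (V4) the contact occurs only on the sphere. Lemma \ref{speed}(a) gives $N-\Lambda\le a$, while \eqref{bar} gives $a\le C(d,\Lambda,\delta)$. This is impossible for large $N$. Therefore $\Theta(\sd)+C_\delta t$ is non-decreasing in $t$. It follows that the distribution $\D\Theta(\sd)$ is bounded below by its pointwise value. That value is $\omega(\sd)\D\sd$ a.e.\ on $\{\delta<\sd<2\delta\}$ and zero a.e.\ elsewhere.

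Let $u^r(x,t)=\max_{\overline{B_r(x)}}u(\cdot,t)$ and $U=\int\omega(r)u^r\,dr$. Since $\Delta u^r\ge-\Lambda$, we have $\M_hu^r\ge-\Lambda$.

Fix $(x,t)$ with $r_0=\sd(x,t)\in(\delta,2\delta)$ at which $\sd$ is differentiable in $x$ and in $t$. The nearest point $\bar x$ is then unique, and $e:=(\bar x-x)/r_0=-\nabla\sd$. For $V<-\partial_t\sd$, apply Lemma \ref{speed}(a) to $\sigma=|y-x|-r_0-V(t-s)$. We obtain $V-b(\bar x,t)\cdot e\le a$, and hence
\[
-\D\sd(x,t)\le a+2\Lambda\delta .
\]
By Lemma \ref{slope} applied to $-u$, and since $u(y,t)\le C\sigma_+$, we have $u(\bar x+hy,t)/h\to a(y\cdot e)_+$ in $L^1_{\rm loc}(\R^d)$. For $r=r_0+h\xi$ with $|\xi|\le1$,
\[
u^r(x+hy)\ge u\big(\bar x+h(y+\xi e)\big),\qquad u^r(x)\le ah\xi_++o(h).
\]
The second bound uses the uniqueness of $\bar x$. We use these inequalities and \eqref{id} for $|r-r_0|\le h$, and the bound $\M_hu^r\ge-\Lambda$ for the other $r$. This gives $\liminf_{h\to0}\M_hU(x)\ge\omega(r_0)a-\Lambda$. By Fatou's lemma,
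\[
-\D\Theta(\sd)\le\Delta U+\Lambda+C\chi_{\{\delta<\sd<2\delta\}},
\]
with $C$ independent of $\delta$. Letting $\delta\to0$ proves (a).

{\it Proof of (b).} Now let $\sd(x,t)=\dist(x,\R^d\setminus\Omega_u(t))$. The hypothesis on streamlines shows that $\Theta(\sd)+C_\delta t$ is non-decreasing in $t$. So $\D\Theta(\sd)$ is again bounded below by its pointwise value. For $M>0$ and $k=d/\delta$ put
\[
u_r(x,t)=\min\Big\{\min_{\overline{B_r(x)}}u(\cdot,t),\ M\big(1-e^{-k(\sd-r)_+}\big)\Big\},\qquad U=\int\omega(r)u_r\,dr .
\]
For $r\in(\delta,2\delta)$, the function $u_r$ vanishes on $\{\sd\le r\}$. On $\{\sd>r\}$ it is an infimum of superharmonic functions. Thus $\M_hu_r(x)\le0$ unless $|r-\sd(x,t)|\le h$, and in that case $0\le u_r\le2Mkh$ on $B_h(x)$. Hence $\M_hU$ is bounded above uniformly in $h$, and $\limsup\M_hU\le0$ where $\omega(\sd)=0$.

Take $(x,t)$, $r_0$ and $\bar x$ as before, now with $e=(x-\bar x)/r_0=\nabla\sd$. Let $\sigma=r_0-|y-x|$, $z=\min\{u(\cdot,t),Mk\sigma_+\}$, and let $a$ be the lower limit of $z/\sigma$ at $\bar x$. Lemma \ref{speed}(b), applied to $r_0-V(t-s)-|y-x|$ with $V>\partial_t\sd$, gives $\D\sd(x,t)\ge a-2\Lambda\delta$. Lemma \ref{slope} gives $z(\bar x+hy)/h\to a(y\cdot e)_+$ in $L^1_{\rm loc}(\R^d)$. For $r=r_0-h\xi$ with $|\xi|\le1$ and $|y|\le1$, the differentiability of $\sd$ and the uniqueness of $\bar x$ give
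\[
u_r(x+hy)\le z\big(\bar x+h(y+\xi e)\big)+o(h),\qquad u_r(x)\ge ah\xi_+-o(h).
\]
By \eqref{id}, $\limsup\M_hU(x)\le\omega(r_0)a$. Fatou's lemma now yields $\Delta U\le\D\Theta(\sd)+C\chi_{\{\delta<\sd<2\delta\}}$, with $C$ independent of $M$ and $\delta$. Let $M\to\infty$ and then $\delta\to0$.
\end{proof}

Since $f$ may vanish, the pressure can drop to zero on a whole component of $\Omega_u(t)$. The hypothesis of (b) is therefore not automatic. The next lemma separates off such components.

\begin{lemma}\label{surv}
Let $u$ be a viscosity solution near the closure of $Q'=\{(X_{t,t_0}(y),t):y\in B,\ |t-t_0|<\tau_0\}$, where $B$ is an open ball. Let $\Omega'$ be the set of points of $Q'$ whose streamline stays in $\Omega_u$ up to and including time $t_0+\tau_0$. Then $\Omega'$ is open and closed in $\Omega_u\cap Q'$. The function $u':=u\chi_{\Omega'}$ is continuous and satisfies $\D\chi_{\Omega'}\ge\Delta u'$ in $Q'$.
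\end{lemma}
\begin{proof}
Let $(x,t)\in\Omega'$, $\overline{B_r(x)}\subset(\Omega_u\cap Q')(t)$, $\gamma(s)=X_{s,t}(x)$ and $r(s)=re^{-\Lambda(s-t)}$. We claim that $\overline{B_{r(s)}(\gamma(s))}\subset\Omega_u(s)$ for $t\le s\le t_0+\tau_0$. At a first time of failure, $u$ is superharmonic in the open ball by continuity, and it is positive at the center. So it vanishes only on the sphere. Lemma \ref{speed}(b) gives $\D\sigma>0$ at such a zero, where $\sigma=r(s)-|y-\gamma(s)|$. But $\D\sigma\le r'+\Lambda r(s)=0$ on the sphere. This proves the claim.

It follows that $B_{r/2}(x)\subset\Omega'(t)$. Since $r$ depends only on the distance to the boundary of $(\Omega_u\cap Q')(t)$, membership in $\Omega'$ is locally constant in that slice. It is also constant along arcs of streamlines in $\Omega_u$. This proves the first assertion. Hence $u'$ is continuous and satisfies (V1). It inherits (V3) because $u'\le u$, with $u=0$ on $\partial\Omega'$. Now apply Proposition \ref{vw}(b).
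\end{proof}

\section{Flat free boundaries are regular}\label{S7}

We now assume the hypotheses of Theorem \ref{A}. Without loss of generality $\ell>0$ and $\e>0$. Constants depend only on $d,\Lambda,\ell,m$, and $\e$ is small in terms of these. Put $\K=\{y_d<-\ell|y'|\}$. By \eqref{flat}, within $B_2$,
\begin{equation}\label{cones}
x-2\e e_d+\K\subset\Omega_u(t)\ \text{ if }x\in\overline{\Omega_u(t)},\qquad(x+2\e e_d-\K)\cap\Omega_u(t)=\emptyset\ \text{ if }x\notin\Omega_u(t).
\end{equation}

Fix $(x_0,t_0)\in\Gamma_u\cap\Q_1$ and let $\gamma(t)=X_{t,t_0}(x_0)$. Take $\Omega'$ and $u'$ from Lemma \ref{surv} with $B=B_{15/8}$. Let $x_*=-\frac74e_d$. By \eqref{cones}, $B_{1/10}(x_*)\subset\Omega_u(t)$ for all $t$, so $x_*\in\Omega'(t)$. Since $\ell<1$, the segment from any $x\in B_{6/5}$ to $x_*$ lies in $x+\overline\K$. Consequently
\begin{equation}\label{main}
B_{6/5}\cap\{x_d<\phi_t(x')-\e\}\subset\Omega'(t)\qquad\text{for }|t-t_0|<\tau_0 .
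\end{equation}

\subsection{Strict expansion along the streamline}
\begin{lemma}\label{growth}
For each $\sigma>0$ there is $c_\sigma>0$ such that, if $\e\le\min\{\sigma/2,c\}$, then
\begin{equation}\label{deep}
u(\cdot,t)\ge c_\sigma\quad\text{on }B_{6/5}\cap\{x_d\le\phi_t(x')-\sigma\}.
\end{equation}
Moreover, there is $\beta<2$ such that $\fint_{B_{4r}(x)}u'(\cdot,t)\ge cr^\beta$ for $x\in\Omega_u(t)\cap B_{11/10}$, $|t-t_0|<\tau_0$ and $\e\le r\le10^{-3}$.
\end{lemma}
\begin{proof}
Since $\Delta u\ge-\Lambda$, the mean of $u(\cdot,t)$ over some ball $B_c(-e_d)$ is at least $m/2$. The strip $\{|x_d-\phi_t|<\sigma_1\}$ contributes at most $m/4$ to this mean if $\sigma_1$ is a small constant. So $u(\cdot,t)$ has integral at least $c$ over a ball of radius $\sigma_1/20$ centered in $B_{6/5}\cap\{x_d\le\phi_t-\sigma_1\}$. Now use superharmonicity along a chain of balls, first along the segment to $x_*$ and then along the segment from $x_*$ to $x$. This proves \eqref{deep}.

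Fix $\ell<\ell'<1/\sqrt{d-1}$. Let $\Psi$ be the positive homogeneous harmonic function in $\K'=\{y_d<-\ell'|y'|\}$ that vanishes on $\partial\K'$. This cone strictly contains the cone of Example \ref{E1}, so the degree $\beta$ of $\Psi$ is less than $2$. Put $\bar x=x-2\e e_d$. On $(\bar x+\K')\cap\partial B_{1/20}(\bar x)$ we have $u\ge c$ by \eqref{deep}. Hence $u\ge c\Psi(\cdot-\bar x)$ in $(\bar x+\K')\cap B_{1/20}(\bar x)$. On this set $u=u'$ by \eqref{main}, and the last claim follows.
\end{proof}

The next lemma plays the role of \cite[Proposition 6.6]{KZ}.

\begin{lemma}\label{hole}
There is $R_0>0$, independent of $\e$, such that $\Omega_u(s)\cap B_{R_0}(\gamma(s))=\emptyset$ for $t_0-\tau_0<s<t_0-\tau_0/4$.
\end{lemma}
\begin{proof}
Suppose that $\Omega_u(s)$ meets $B_r(\gamma(s))$ for such an $s$, where $\e\le r\le10^{-3}$. By \eqref{main}, $\Omega'(s)$ meets $B_{4r}(\gamma(s))$. So $\Omega'(t)$ meets $B_{5r}(\gamma(t))$ for all $t\in[s,t_0]$, and Lemma \ref{growth} gives $\fint_{B_{9r}(\gamma(t))}u'\ge cr^\beta$. On the other hand, $\Omega_u(t_0)$ misses $B_{2r}(x_0+6re_d)$ by \eqref{cones}. Therefore $u'(\cdot,t)=0$ in $B_r(\gamma(t)+6re_d)$ for $t\le t_0$.

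Let $\psi(y)=(256-|y|^2)_+^k$, with $k=k(d)$ so large that $\Delta\psi\ge0$ outside $B_1$ and $\Delta\psi\ge1$ in $B_{15}\setminus B_1$. The function $\psi_r=\psi((x-\gamma(t)-6re_d)/r)$ satisfies $|\D\psi_r|\le C$, because $b$ is Lipschitz. Test $\D\chi_{\Omega'}\ge\Delta u'$ with $\psi_r$ times a cutoff in $t\in(t_0-\tau_0/4,t_0)$. We obtain $c\,r^{d-2+\beta}\le Cr^d$. Since $\beta<2$, this bounds $r$ from below.
\end{proof}

\begin{lemma}\label{isweak}
The pair $(\chi_{\Omega_u},u)$ satisfies {\rm(H)} with $t_1=t_0-\tau_0/2$, $t_2=t_0+\tau_0/4$, $y_0=\gamma(t_1)$ and $R=R_0/32$. Moreover $\{w>0\}=\Omega_u$ in $\T_7\cap\{t>t_1\}$.
\end{lemma}
\begin{proof}
Let $u''=u-u'$ and $\rho''=\chi_{\overline{\Omega_u}}-\chi_{\Omega'}$. By Proposition \ref{vw}(a) and Lemma \ref{surv}, $\Delta u''+\Lambda-\D\rho''$ is a non-negative measure. It equals $\Lambda$ on the open set $\{\rho''=0\}$. Removing its restriction to that set, we get
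\begin{equation}\label{rest}
\D\rho''\le\Delta u''+\Lambda\rho''.
\end{equation}
In the same way, $\D\chi_{\overline{\Omega_u}}\le\Delta u+\Lambda\chi_{\overline{\Omega_u}}$. Also $\Delta u''\ge-\Lambda$, since $u''$ is continuous and satisfies (V1).

Pass to Lagrangian coordinates in $B_{R_0/2}(y_0)\times[t_1,t_1+\tau_0]$, with reference time $t_1$. Then
\[
\dv(A\nabla\hat u'')+C\ge0,\qquad\dv(A\nabla\hat u'')+C\ge\partial_t(J\hat\rho''),
\]
and $\hat\rho''=0$ near time $t_1$ by Lemma \ref{hole}. Let $z(s)=\int_{t_1}^s\hat u''$. If $z(y,s)>0$, then $\hat\rho''=1$ near $(y,s')$ for some $s'<s$. Integrate the second inequality up to $s'$ and the first from $s'$ to $s$. This gives
\[
\dv\big((\mathrm{Id}-K)\nabla z(s)\big)\ge1-C(d,\Lambda)\tau_0\ge\tfrac12\quad\text{in the open set }\{z(s)>0\}.
\]
Testing with $\zeta^2(z(s)-\kappa)_+$ and letting $\kappa\to0$ gives \eqref{sub}. By \eqref{main}, $u''$ is supported in the strip $\{|x_d-\phi_t|\le\e\}$, so $\int z^2\le C\e$. Lemma \ref{energy} then shows that $\hat u''=0$ in $B_{R_0/4}(y_0)$. By \eqref{rest} and Gronwall's inequality, $\hat\rho''=0$ a.e.\ there.

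In this smaller tube we thus have $\Omega_u=\Omega'$ and $|\Gamma_u|=0$, and $0\le\D\chi_{\Omega_u}-\Delta u\le\Lambda\chi_{\Omega_u}$. In $\Omega_u$ the middle term equals $f$. So $(\chi_{\Omega_u},u)$ is a weak solution. The last assertion holds because streamlines do not leave $\Omega'$.
\end{proof}

\subsection{Proof of Theorem \ref{A}(i) and (ii)}
By Proposition \ref{quad}, a point of $\T_5\cap\{w\ge\sigma_0\}$ is at distance at least $c$ from the complement of $\Omega_u(t)$. By \eqref{flat} and \eqref{deep}, $u\ge m_0$ there for a constant $m_0>0$. So Sections \ref{S4} and \ref{S5} apply with uniform constants, and $\Gamma=\Gamma_u$ in the tube.

We claim that there is $n$, depending only on $d,\Lambda,\ell,m$, such that $\e\le n^{-2}$ implies $\fl(x_0,t_0,2r_0)<\eta_*/4$ for some $r_0\in[n^{-2},r_*]$. Otherwise, take a counterexample for each $n$ and rescale it at scale $1/n$. By \eqref{cubic}, a subsequence converges locally uniformly to a global obstacle solution $v$. By \eqref{dead}, $0\in\partial\{v>0\}$, and by \eqref{cones}, $v=0$ in $-\K$. So a blow-up of $v$ at $0$ is not in $\mathcal P$. By (O3), $|v-P_e|\le\eta_*\lambda^2/8$ in $B_\lambda$ for some $e$ and $\lambda>0$. Then $2r_0=\lambda/n$ has the required property for large $n$, a contradiction.

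Proposition \ref{reg} now applies at every point of $\Gamma_u\cap\Q_1$ with $r_0\ge c$. This proves \eqref{log}. Boundary Schauder estimates \cite[Corollary 8.36]{GT} give the $C^{1,\alpha}$ bound for $u$. Since $u$ is continuous and satisfies (V1), the proof of Proposition \ref{nondeg}(a) works for every $t$. Hence $|\nabla u|\ge c$ on the free boundary, and (ii) follows.

Let $\xi\in\overline\K$ be a unit vector. By \eqref{cones}, $x_0-3\e e_d+\sqrt\e\,\xi\in\Omega_u(t_0)$. Since $\Gamma_u(t_0)$ is uniformly $C^{1,1/2}$, we get $\nu(x_0,t_0)\cdot\xi\le C\e^{1/4}$. It follows that $|\nu'|\le\ell\nu_d+C\e^{1/4}$ and $\nu_d\ge\frac12$. So each vertical line crosses $\Gamma_u(t)\cap B_1$ at most once. Thus $\Gamma_u\cap\Q_1$ is a graph $x_d=g(x',t)$ with $|\nabla g|\le\ell+C\e^{1/4}$.

The function $g$ is continuous because $\Gamma_u$ is closed. The uniform $C^{1,\alpha}$ bounds then show that $\nabla g$, and $\nabla u$ on the graph, are continuous in $(x',t)$. Equation \eqref{weak} gives
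\[
g_t=(|\nabla u|-b\cdot\nu)\sqrt{1+|\nabla g|^2}
\]
in distributions. The right side is continuous, so $g\in C^1$ and \eqref{vel} holds.\qed

\begin{remark}\label{conv}
If \eqref{flat} holds with $\e=0$, then \eqref{deep} and the continuity of $u$ show that the slices of $\overline{\Omega_u}$ equal $\overline{\Omega_u(t)}$ in $B_{11/10}$. There (V4) is automatic and $\Gamma_u(t)=\partial\Omega_u(t)$. Conditions (V2) and (V4) were used only in this region. So for Lipschitz free boundaries, such as those produced by \cite[Theorem A]{KZ}, the conventions discussed in Section \ref{S2} impose no restriction.
\end{remark}

\subsection{Higher regularity}
Let $B_r^+=B_r\cap\{y_d>0\}$. We write $\|\cdot\|_{k,\alpha}$ for the supremum in time of the $C^{k,\alpha}$ norm in space.

\begin{lemma}\label{sch}
Let $z$ be continuous on $\overline{B_1^+}\times(-1,1)$, with $\|z\|_{1,\alpha}<\infty$. Suppose
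\[
\dv(a\nabla z)=\dv F\ \text{ in }B_1^+,\qquad z_t=\beta\cdot\nabla z+G\ \text{ on }\{y_d=0\}.
\]
Assume that $a$ is symmetric and uniformly elliptic, $\beta_d\ge c$, and $\|a\|_{0,\alpha}+\|\beta\|_{0,\alpha}\le C$. Then on a fixed neighborhood of the origin, $\|z\|_{1,\alpha}\le C(\|z\|_\infty+\|F\|_{0,\alpha}+\|G\|_{0,\alpha})$.
\end{lemma}
\begin{proof}
First let $a,\beta$ depend only on $t$, let $z$ and the data have compact support, and allow an extra bounded term $F_0$ in the elliptic equation. At each time subtract the solution of the elliptic equation in the half-space with zero boundary values. By the Schauder estimates this changes $G$ by at most $C(\|F\|_{0,\alpha}+\|F_0\|_\infty)$ in $C^\alpha$. What remains is the bounded $a(t)$-harmonic extension of the trace $\bar z$. Therefore
\[
\partial_t\bar z+\mu(t,D')\bar z=\tilde G .
\]
Here $\mu(t,\xi)$ is $1$-homogeneous and smooth for $\xi\ne0$, with $\operatorname{Re}\mu\ge c|\xi|$, uniformly in $t$. At frequencies of size $2^j$, the multiplier $\exp(-\int_s^t\mu)$ has a kernel of $L^1$ norm at most $Ce^{-c2^j(t-s)}$. By Duhamel's formula, the $j$-th Littlewood--Paley piece of $\bar z$ is bounded by $C2^{-j(1+\alpha)}\|\tilde G\|_{0,\alpha}$. This bounds $\bar z$, and hence $z$, in $C^{1,\alpha}$.

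In general, apply this estimate to $Y=\zeta^Nz$. Here $\zeta$ is a space-time cutoff supported in $|y|<r$, $N\ge2+1/\alpha$, and the coefficients are frozen at $y=0$. The error terms are bounded by
\[
Cr^\alpha\|Y\|_{1,\alpha}+C_r\big(\|\zeta^{N-1}\nabla z\|_\infty+\|z\|_\infty\big).
\]
Interpolation on half-balls of radius comparable to $\kappa\zeta^{1/\alpha}$ gives $\|\zeta^{N-1}\nabla z\|_\infty\le C_r\kappa^\alpha\|Y\|_{1,\alpha}+C_{r,\kappa}\|z\|_\infty$. Choosing $r$ and then $\kappa$ small, we absorb the errors.
\end{proof}

\noindent{\bf Proof of Theorem \ref{A}(iii).} Near $(x_0,t_0)$ we have $\partial_du\le-c$ in $\Omega_u$. Define the hodograph transform $h(y,t)$, $y_d\ge0$, by $u(y',h(y,t),t)=y_d$. Then $\|h\|_{1,\alpha}\le C$ and $h=g$ on $\{y_d=0\}$. With $L(\xi)=-(1+|\xi'|^2)/(2\xi_d)$, the problem becomes
\[
\dv\big(\nabla L(\nabla h)\big)=-f(y',h,t)\ \text{ in }\{y_d>0\},\qquad h_t=2L(\nabla h)+b'\cdot\nabla'h-b_d\ \text{ on }\{y_d=0\},
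\]
where $b$ is evaluated at $(y',h,t)$. For $\xi_d<0$ we have $D^2L>0$ and $\partial_{\xi_d}L>0$.

Suppose that $\|h\|_{j,\alpha}\le C$ for some $1\le j\le k$. Let $z$ be a tangential difference quotient of a tangential derivative of $h$ of order $j-1$. Then $z$ satisfies the system of Lemma \ref{sch}, with bounds on $a,\beta,F,G$ and $\|z\|_\infty$ that are uniform in the increment. Indeed, $G$ involves at most $j$ derivatives of $b$ and of $h$. Likewise, $F$ involves at most $j$ derivatives of $h$ and $j-1$ derivatives of $f$, since a difference quotient of a $C^\alpha$ function is a derivative of an average of its translates. By the lemma, the tangential derivatives of $h$ of order $j$ are bounded in $C^{1,\alpha}$ on a smaller neighborhood. The remaining derivatives of order $j+1$ are recovered by solving the elliptic equation for $\partial_d^2h$. Thus $\|h\|_{j+1,\alpha}\le C$, and induction on $j$ completes the proof.\qed

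\end{document}
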